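\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
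\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the Groups of Beauville Manifolds]{On the Groups of Beauville Manifolds:\\ the Non-Solvable and the Odd Order Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Beauville manifold of general type is a rigid quotient of a product of curves of genus at least two by a free, not necessarily diagonal, action of a finite group $G$.
We determine all non-solvable groups and all groups of odd order that occur.
A non-solvable group $G$ occurs unless $G/O_{p'}(G)$ is cyclic or dihedral for an odd prime $p$ dividing $|G|$, or $G/O_{5'}(G)\cong\A_5$, or $G/O_{2'}(G)$ belongs to an explicit family of extensions of $\SL_2(2^n)$ by cyclic or quaternion $2$-groups.
For groups of odd order there are again exactly three obstructions.
In particular, an almost simple group other than $\A_5$ occurs if and only if its order has the same prime divisors as the order of its socle.
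\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beauville surfaces, introduced by Catanese \cite{Cat00}, are the rigid surfaces $(C_1\times C_2)/G$ with $g(C_i)\ge2$ and $G$ a finite group acting freely.
Bauer, Catanese and Grunewald asked which groups $G$ occur \cite[Question~7.7]{BCG06}.
The abelian ones are the groups $(\Z/n\Z)^2$ with $n>1$ prime to $6$ \cite[Theorem~3.4]{BCG05}.
After the asymptotic result of Garion, Larsen and Lubotzky \cite{GLL12}, Guralnick and Malle \cite{GM12} showed that every non-abelian simple group except $\A_5$ occurs.
Fairbairn, Magaard and Parker \cite{FMP13} did the same for quasisimple groups other than $\A_5$ and $\SL_2(5)$.

The analogous manifolds of higher dimension were studied by Carta and Fairbairn \cite{CF22} and by Fallucca, Gleissner and Ruhland \cite{FGR26}.
The question of Bauer, Catanese and Grunewald then takes the following form.

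\begin{definition}
A non-trivial finite group $G$ is a \emph{higher Beauville group} if it acts freely on a product $Y$ of smooth projective complex curves of genus at least two in such a way that $X=Y/G$ satisfies $H^1(X,\Theta_X)=0$.
The action may permute the factors.
\end{definition}

Ruhland \cite{Ruh26} determined the abelian groups having such an action that preserves every factor, together with the least possible dimension.
He also observed that permuting the factors produces new groups: an abelian group of odd order without non-trivial cyclic Sylow subgroups acts freely, with rigid quotient, on a product of curves of genus at least one.
Our aim is to answer the existence question far beyond the abelian and the quasisimple case.

We write $O_{p'}(G)$ for the largest normal subgroup of order prime to $p$, and $O^p(G)$ for the subgroup generated by the elements of order prime to $p$.
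We put $O(G):=O_{2'}(G)$, and ``quaternion'' means generalized quaternion.

\begin{theorem}\label{thm:main}
A finite non-solvable group $G$ is a higher Beauville group if and only if none of the following holds.
\begin{enumerate}[(a)]
\item For some odd prime $p$ dividing $|G|$, the group $G/O_{p'}(G)$ is cyclic or dihedral.
\item $G/O_{5'}(G)\cong\A_5$.
\item $G/O(G)\cong\SL_2(2^n)\rtimes Q$, where $n\ge2$ and $Q$ is a non-trivial cyclic or quaternion $2$-group that acts by field automorphisms, with all elements of order at most $4$ acting trivially.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:odd}
A non-trivial finite group $G$ of odd order is a higher Beauville group if and only if none of the following holds.
\begin{enumerate}[(a)]
\item For some prime $p$ dividing $|G|$, the group $G/O_{p'}(G)$ is cyclic.
\item For some prime $p\ge5$ dividing $|G|$, the Sylow $p$-subgroups are cyclic, and $G$ has a normal subgroup $M$ of index $3$ such that every element outside $M$ has order $3$.
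\item There is a central element $g\notin O^3(G)$ of order $3$ which is a power of every element of order $3k$ with $k>1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:almost}
An almost simple group $G\not\cong\A_5$ with socle $S$ is a higher Beauville group if and only if every prime dividing $|G|$ divides $|S|$.
\end{corollary}

No bound on the number of generators appears in these statements.
Theorem~\ref{thm:main} depends on the classification of the finite simple groups.
Solvable groups of even order are not classified here; see Section~\ref{sec:boundary}.

Section~\ref{sec:local} turns the geometric problem into a condition on single elements of prime order.
Section~\ref{sec:obstructions} establishes the obstructions and settles the primes $p\ge5$.
Section~\ref{sec:constructions} contains general constructions, among them a version at the prime $2$ of a lifting theorem of Guralnick and Tiep \cite{GT15}.
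Sections~\ref{sec:three} and~\ref{sec:two} treat the primes $3$ and $2$, and Section~\ref{sec:proofs} assembles the proofs.

Coprime action and the other standard tools of local group theory are used as in \cite{Gor80}.
The symbols $\Phi(G)$, $E(G)$, $F^*(G)$ and $G^\infty$ denote the Frattini subgroup, the layer, the generalized Fitting subgroup and the last term of the derived series.
We often use that $C_G(F^*(G))\le F^*(G)$.

\section{From geometry to a local criterion}\label{sec:local}

\subsection{Triples}

A \emph{triple} of a finite group $Q$ is a tuple $S=(x,y,z)$ with $xyz=1$ and $\gen{x,y}=Q$; trivial entries are allowed.
Its \emph{type} is $(\ord x,\ord y,\ord z)$, and it is \emph{hyperbolic} if the reciprocals of these orders add up to less than $1$.
Let $\Sigma_S$ be the union of the conjugates of $\gen x$, $\gen y$ and $\gen z$.
We say that $S$ \emph{avoids} $g\in Q$ if $g\notin\Sigma_S$.

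By the Riemann existence theorem, $S$ defines a $Q$-cover $C_S\to\mathbb P^1$ branched over at most three points.
The elements with a fixed point on $C_S$ form the set $\Sigma_S$, and $g(C_S)\ge2$ precisely when $S$ is hyperbolic.

\begin{remark}\label{rem:euclid}
Every automorphism of $\mathbb P^1$ has a fixed point.
Hence a non-hyperbolic triple that avoids some element defines an elliptic curve.
Its type is then $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and $Q$ is metabelian.
So a triple with two entries of order at most $2$ avoids nothing, and an avoiding triple of a non-solvable group is hyperbolic.
\end{remark}

\subsection{Movable elements}

\begin{definition}
Let $g\in G$ have prime order.
A \emph{section through $g$} is a group $H/K$ with $K\trianglelefteq H\le G$ and $g\in H\setminus K$; we write $g$ also for its image.
We call $g$ \emph{avoidable} if some triple of a section through $g$ avoids $g$.
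We call $g$ \emph{movable} if this triple can be chosen hyperbolic, and \emph{immovable} otherwise.
\end{definition}

These properties depend only on the conjugacy class of $\gen g$.
An immovable element stays immovable in every section through it.
The second half of the next proof is the usual induction of actions from a subgroup, applied to abelian groups in \cite[Section~6.3]{Ruh26}.

\begin{proposition}\label{prop:local}
A finite group $G\ne1$ is a higher Beauville group if and only if all its elements of prime order are movable.
\end{proposition}

\begin{proof}
An action on $Y=C_1\times\dots\times C_r$, with $g(C_i)\ge2$, permutes the factors \cite[Lemma~2.4]{FGR26}.
Let $G_i$ be the stabilizer of the index $i$, and $K_i$ the kernel of its action on $C_i$.
If the action is free, the K\"unneth formula gives
\[
H^1(Y/G,\Theta_{Y/G})=H^1(Y,\Theta_Y)^G\cong\bigoplus_i H^1(C_i,\Theta_{C_i})^{G_i},
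\]
where $i$ runs over representatives of the $G$-orbits.
The $i$-th summand vanishes if and only if $C_i\to C_i/G_i$ is a cover of $\mathbb P^1$ with three branch points, that is, $C_i=C_{S_i}$ for a hyperbolic triple $S_i$ of $G_i/K_i$.

Suppose that the action is free with rigid quotient, and let $g$ have prime order $p$.
On a product of $p$ factors permuted cyclically by $g$, every point $(P,gP,\dots,g^{p-1}P)$ is fixed.
So there is an index $i$ such that $g\in G_i$ and $g$ has no fixed point on $C_i$.
Then $S_i$ avoids $g$.

Conversely, for each $g$ of prime order choose a hyperbolic triple $S$ of a section $H/K$ avoiding $g$.
Put
\[
Y_g:=\{f\colon G\to C_S\mid f(hk)=hf(k)\text{ for }h\in H,\ k\in G\}\cong C_S^{\,[G:H]},
\]
with $G$ acting by right translation.
Evaluation at $1$ is $H$-equivariant, so $g$ has no fixed point on $Y_g$.
Thus $G$ acts freely on $\prod_gY_g$, and the quotient is rigid by the formula above.
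\end{proof}

Taking every $Y_g$ twice, we may also arrange that the realization is minimal: no element $\ne1$ acts trivially on all factors but one.

\begin{lemma}\label{lem:coprime}
Let $g\in G$ have prime order $p$, and let $N$ be a normal $p'$-subgroup.
\begin{enumerate}[(a)]
\item Let $(x,y,z)$, with $xyz=1$, be any lift of a triple of $G/N$ that avoids $g$.
Then $\gen{x,y}$ contains a conjugate of $g$ that is avoided by $(x,y,z)$.
\item The element $g$ is avoidable in $G$ if and only if it is avoidable in $G/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroups of order $p$ in $N\gen g$ are conjugate under $N$.
As $\gen{x,y}$ covers $G/N$, it contains one of them, which gives (a).
The same conjugacy, applied in a section, shows that a triple avoiding $g$ still avoids $g$ modulo the image of $N$.
This gives (b).
\end{proof}

\begin{lemma}\label{lem:quasisimple}
An element of prime order $p$ in a quasisimple group $L$ is movable, unless $p=5$ and $L/Z(L)\cong\A_5$.
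\end{lemma}

\begin{proof}
If $L\not\cong\A_5,\SL_2(5)$, then $L$ has two triples with $\Sigma_{S_1}\cap\Sigma_{S_2}=\{1\}$ by \cite{GM12,FMP13}.
The group $\SL_2(5)$ is generated by $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ for any $t\ne0$.
For $t=2$ and $t=1$ we get triples of types $(5,5,3)$ and $(5,5,10)$.
These and their images in $\A_5$ handle $p=2$ and $p=3$.
\end{proof}

\section{Primary obstructions}\label{sec:obstructions}

\subsection{Cyclic Sylow subgroups and the primes $p\ge5$}

For $p$ odd, an element of order $p$ in a non-cyclic $p$-group lies in a subgroup $(\Z/p\Z)^2$.
This subgroup has a triple of type $(p,p,p)$ avoiding it.
Hence:

\begin{lemma}\label{lem:noncyclic}
If $p\ge5$ and the Sylow $p$-subgroups of $G$ are not cyclic, then every element of order $p$ is movable.\qed
\end{lemma}

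Part (a) below rests on the familiar arguments for dihedral groups and $\A_5$; compare \cite[Lemma~3.7]{BCG05} and \cite[Section~6.1]{Ruh26}.

\begin{proposition}\label{prop:cyclic}
Let $g\in G$ have odd prime order $p$, suppose that the Sylow $p$-subgroups are cyclic, and put $\bar G:=G/O_{p'}(G)$.
\begin{enumerate}[(a)]
\item If $\bar G$ is cyclic or dihedral, or if $p=5$ and $\bar G\cong\A_5$, then $g$ is not avoidable.
\item Suppose that we are not in case \textup{(a)} and that $g$ is immovable.
Then $G$ is solvable and $\bar G=P\rtimes\Z/e\Z$ is a Frobenius group, with $P$ a $p$-group and $e\in\{3,4\}$.
If $e=3$, all elements of $G$ outside the preimage of $P$ have order $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:coprime} we may take $G=\bar G$.
A section through $g$ is a cyclic $p$-group, a dihedral group, or $\A_5$.
In the first case some entry of any triple is a generator, and in the second two entries are involutions.
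In the third, a triple avoiding $g$ has entries of order at most $3$, contrary to Remark~\ref{rem:euclid}.

(b) Suppose that $\bar G$ has a component $L$.
Then $p$ divides $|L/Z(L)|$, so we may assume $g\in L$.
By Lemma~\ref{lem:quasisimple}, $p=5$ and $L\cong\A_5$, the centre being trivial because $O_{5'}(\bar G)=1$.
The centralizer of $L$ is a normal $5'$-subgroup, so $\bar G\cong\Sym_5$.
But $(1\,2\,3\,4)$ and $(1\,5)(2\,4)$ give a triple of $\Sym_5$ of type $(4,2,6)$, which avoids $g$.

Hence $F^*(\bar G)=P$ is a cyclic $p$-group, and $\bar G=P\rtimes\gen a$ is a Frobenius group with $e:=\ord a\ge3$.
The triple $(a,a^g,(aa^g)^{-1})$ of $\gen{g,a}$ avoids $g$.
Its type is $(e,e,e/\gcd(e,2))$, so $e\in\{3,4\}$.
By Lemma~\ref{lem:coprime}(a), all its lifts to $G$ have this same type.
If $e=4$, a whole coset of $O_{p'}(G)$ therefore consists of involutions, and $O_{p'}(G)$ is abelian.
If $e=3$, we may take for $a$ any element outside $P$.
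So all elements outside the preimage $M$ of $P$ have order $3$, and $M$ is nilpotent by the theorem of Hughes, Thompson and Kegel \cite{Keg61}.
\end{proof}

\subsection{The remaining obstructions}

\begin{proposition}\label{prop:obstructions}
If $G$ satisfies condition \textup{(c)} of Theorem~\ref{thm:main}, or has odd order and satisfies condition \textup{(b)} or \textup{(c)} of Theorem~\ref{thm:odd}, then $G$ has an immovable element.
\end{proposition}

\begin{proof}
In each case we name an element $g$ and suppose that a triple of a section $H/K$ avoids it.
We lift the triple to $(x,y,z)$ in $H$ with $xyz=1$.
Then $g$ is not a power of any entry, and $H/K$ is a quotient of $H_1:=\gen{x,y}$.

\smallskip
\emph{Theorem~\ref{thm:main}\textup{(c)}.}
We show that an involution $g\in Q$ is not even avoidable, so we may assume $G=L\rtimes Q$ with $L=\SL_2(2^n)$.
Every element of $L$ is an involution or has odd order.
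An element outside $L\times\gen g$ has a power $al$, with $l\in L$ and $a\in Q$ of order $4$.
As $a$ centralizes $L$, it also has $g$ as a power.
Thus each entry lies in $L$ or is an involution in $gL$.
By Remark~\ref{rem:euclid} at most one entry lies outside $L$, so $H_1\le L$.
By Dickson's list \cite[II.8.27]{Hup67}, a quotient of a subgroup of $L$ that has a central involution is an elementary abelian $2$-group.
A triple of such a group avoids nothing.

\smallskip
\emph{Theorem~\ref{thm:odd}\textup{(b)}.}
Let $g$ have order $p$.
The entries of the triple of $H/K$ are $p'$-elements, and $M$ is nilpotent \cite{Keg61}.
If one entry lay in the image of $H\cap M$, it would lie in $O_{p'}(H/K)$.
The quotient by this subgroup would then be generated by a single $p'$-element, which is absurd.
So all entries have order $3$, and the triple is not hyperbolic.

\smallskip
\emph{Theorem~\ref{thm:odd}\textup{(c)}.}
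Put $R:=O^3(G)$, and suppose that the triple is hyperbolic.
Each of $x,y,z$ has order $3$ or order prime to $3$, and not all have order $3$.
If two have order prime to $3$, then $H_1=O^3(H_1)\le R$.
Thus $H/K$ is not a $3$-group, and as $g$ is central it has an element of order $3k>3$.
So does $R$, which forces $g\in R$.

We may therefore assume that $x,y$ have order $3$ and $z\in R$.
A $3$-element of $H_1\le R\gen x$ has its cube in $R$, so the cube is trivial.
A group of odd order whose Sylow $3$-subgroups have exponent $3$ has $3$-length one \cite{HH56}.
Being generated by $3$-elements, $H_1$ has a normal $3$-complement, which contains $z$.
Then $\gen x$ is a Sylow $3$-subgroup of $H_1$, and $g$ is not avoided.
\end{proof}

\section{Constructions of avoiding triples}\label{sec:constructions}

\subsection{Elements of a normal $p$-subgroup}

\begin{lemma}\label{lem:centralize}
Let $g\in O_p(G)$ be immovable of order $p\in\{2,3\}$.
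Let $c$ be an element of odd order prime to $p$ that does not commute with $g$.
Then $p=2$, the order of $c$ is divisible by $3$, and $g\in O^2(G)$.
In particular, $G^\infty$ centralizes $g$.
\end{lemma}

\begin{proof}
Write $\gen{g,c}=N\rtimes\gen c$, where $N$ is generated by the $\gen c$-conjugates of $g$.
The module $N/\Phi(N)$ is semisimple, non-trivial and generated by $g$.
So $\gen{g,c}$ has a Frobenius quotient $W\rtimes\gen{\bar c}$ with $1\ne g\in W$.
The triple $(\bar c,\bar c^{\,g},\cdot)$ of this quotient has type $(n,n,n)$, where $n=\ord\bar c$, and it avoids $g$.
By Gasch\"utz's lemma \cite{Gas55}, it lifts to a triple of the two-generator group $\gen{g,c}$.
The lift avoids $g$, so it has type $(3,3,3)$.
This proves the first claim.
For the second, $G^\infty$ is generated by its elements of order prime to $6$, by Burnside's $p^aq^b$-theorem.
\end{proof}

\subsection{Lifting triples}

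For odd $p$ the next lemma is due to Guralnick and Tiep \cite[Theorem~2.5]{GT15}, who also show that it fails for $p=2$ without further assumptions.
We follow their induction and supply the missing step.

\begin{lemma}\label{lem:lifting}
Let $X$ be generated by $p'$-elements $x_1,x_2,x_3$, let $F\le\Phi(X)$ be a normal $p$-subgroup, and suppose that $x_1x_2x_3\in[F,X]$.
If $p=2$, assume moreover:
\begin{enumerate}[(i)]
\item each $C_F(x_i)$ is cyclic, dihedral (the four-group included) or quaternion;
\item each non-central chief factor $W$ of $X$ in $F$ has $|W|\ge8$ and $|W|>\prod_i|C_W(x_i)|$.
\end{enumerate}
Then suitable $F$-conjugates of $x_1,x_2,x_3$ form a triple of $X$.
\end{lemma}

\begin{proof}
Any $F$-conjugates of the $x_i$ generate $X$, and the hypotheses pass to quotients.
If $[F,X]$ is central, the $x_i$ centralize $F$, so $[F,X]=1$.
Otherwise let $N\le[F,X]$ be minimal among the non-central normal subgroups of $X$.
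By induction we may assume $x_1x_2x_3\in N$.
For $a\in N^3$ put $n(a):=x_1^{a_1}x_2^{a_2}x_3^{a_3}\in N$.
If $N$ is abelian, every element of $N$ has this form \cite[Lemma~2.2]{GT15}.

Let $N$ be non-abelian.
By \cite[Proposition~2.1]{GT15} and its proof, $p=2$ and $N'\le Z(N)\le Z(X)$, and $W:=N/Z(N)$ is a non-central chief factor.
Moreover, above each character of $Z(N)$ that is non-trivial on $N'$ there is a single irreducible character $\theta$ of $N$, and $\theta(1)=|W|^{1/2}$.
In particular $|W|\ge16$.

The group $N/N'$ is generated by the subgroups $[N/N',x_i]$, which embed in $W$.
So $N/N'$ is elementary abelian, as is $N'$, and (i) gives $|Z(N)|\le4$.
If $|Z(N)|=4$, then $C_N(x_i)$ is abelian by (i).
The commutator pairing is non-degenerate on $C_W(x_i)$, so $C_W(x_i)=1$ in this case.

Choose $a$ uniformly at random.
The probability that $n(a)=1$ is
\[
|N|^{-1}\sum_{\theta\in\operatorname{Irr}(N)}\theta(1)\,\mathbb E\,\theta(n(a)).
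\]
Modulo $N'$, the map $a\mapsto n(a)$ is affine, and surjective by the abelian case.
So the linear characters contribute exactly $1$ to the sum.

Let $\theta$ be non-linear, afforded by a unitary representation $\rho$.
As $\theta$ is $X$-invariant, there are unitary operators $A_i$ with $\rho(n^{x_i})=A_i^{-1}\rho(n)A_i$.
Conjugation by $A_i$ permutes the lines spanned by the operators $\rho(n)$, which correspond to the elements of $W$, and $C_W(x_i)$ is covered by $C_N(x_i)$.
Taking the trace gives $|\tr A_i|^2=|C_W(x_i)|$.
By Schur's lemma, $\rho(n(a))=\lambda\prod_i\rho(a_i)^{-1}A_i\rho(a_i)$ for a constant $\lambda$ of modulus one, and the $i$-th factor has average $\tr A_i/\theta(1)$.
So $\theta$ contributes a term of modulus
\[
\Bigl(\prod_i|C_W(x_i)|\big/|W|\Bigr)^{1/2}.
\]
If $|Z(N)|=2$, there is one such term, of modulus less than $1$ by (ii).
If $|Z(N)|=4$, there are at most three, each of modulus at most $1/4$.
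In both cases the probability is positive.
\end{proof}

\begin{proposition}\label{prop:key}
Let $p\in\{2,3\}$ and $X=U\rtimes\gen c$, where $U=[U,c]$ is a $p$-group and $c$ has prime order $r\ge5$.
Let $g\in U\cap Z(X)$ generate the only subgroup of order $p$ in $C_U(c)$.
If $r=5$, assume that $C_U(c)$ is cyclic.
Then $g$ is movable.
\end{proposition}

\begin{proof}
Take $U$ minimal with these properties, and put $F:=\Phi(U)$ and $V:=U/F$.
For $u\in U$ the group $U_u:=\gen{c,c^u}\cap U$ satisfies $U_u=[U_u,c]$.
If $U_u\ne U$, then $g\notin U_u$, so $c$ has no fixed point on $U_u$ and $cc^u$ has order $r$.

Suppose that $cc^u$ has order $r$ for all $u$, and let $\mathcal C:=c^U$.
Then $\mathcal C\mathcal C\subseteq(c^2)^U$, and the right side has $|\mathcal C|$ elements.
So $c'\mathcal C=c\,\mathcal C$ for all $c'\in\mathcal C$.
Thus $\mathcal C$ is invariant under left multiplication by $[U,c]=U$, contradicting $C_U(c)\ne1$.
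Hence $U_u=U$ for some $u$.
So $V$ is a cyclic $\gen c$-module, and therefore multiplicity-free.
Its irreducible summands have dimension at least $3$.

Let $J:=[F,X]$ and $Z:=F/J$, a central subgroup of $X/J$.
As $c$ has no fixed point on $U/U'$, we have $Z=(U/J)'$, so $Z$ is elementary abelian.
It is covered by $C_U(c)$.
Thus its rank is at most $2$, with equality only if $p=2$ and $r\ge7$.

Let $f(u)\in Z$ be the $p$-part of $cc^u$ modulo $J$.
It depends only on the image of $u$ in $V$.
Explicitly, $f(u)=[c^2,v]^{-1}[c,u]$, where $v\in V$ is the linear function of $u$ defined by $[c^2,v]\equiv[c,u]$ modulo $F$.
In coordinates $V\times Z$, the multiplication of $U/J$ and the action of $c$ have degree at most two.
So $f\colon V\to Z$ is a polynomial map of degree at most two.
By the first paragraph it vanishes on every proper submodule.

We claim that $f$ vanishes at a generator of $V$.
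Suppose first that $V=W\oplus V'$, with $W$ irreducible and $V'\ne0$, and let $v'$ generate $V'$.
Then $w\mapsto f(w+v')$ is linear on $W$, so it vanishes at some $w\ne0$, and $w+v'$ generates $V$.
Suppose next that $V$ is irreducible.
If $Z$ has rank $2$, then $V$ carries a non-degenerate alternating form, and $r\ge7$ gives $\dim V\ge6$.
So $\dim V$ always exceeds twice the rank of $Z$, and the Chevalley--Warning theorem provides a non-trivial zero.

For such a generator $u$, apply Lemma~\ref{lem:lifting} to $c$, $c^u$ and the $p'$-part of $(cc^u)^{-1}$.
It yields a triple of $X$ of type $(r,r,r)$, which is hyperbolic and avoids $g$.
\end{proof}

\subsection{Sections of simple groups}

\begin{lemma}\label{lem:sections}
A non-abelian simple group other than $\SL_2(2^n)$, $\Sz(2^n)$ and $\PSU_3(2^n)$ has a section $\SL_2(3)$, or a section $\PSL_2(q)$ with $q\ge7$ odd.
\end{lemma}

\begin{proof}
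For $n\ge6$ we have $\A_n\ge\A_6\cong\PSL_2(9)$.
A group of Lie type in odd characteristic contains some $\SL_2(q)\ge\SL_2(3)$, unless it is $\PSL_2(q)$ or ${}^2G_2(q)\ge\PSL_2(q)$.
A group in characteristic $2$ of twisted rank at least two involves $\SL_3(2)\cong\PSL_2(7)$, $\Sp_4(2)'\cong\PSL_2(9)$ or ${}^2F_4(2)'\ge\PSL_2(25)$.
Each sporadic group involves $\PSL_2(q)$ for some $q\in\{7,9,11\}$ \cite{Atlas}.
\end{proof}

\section{The case \texorpdfstring{$p=3$}{p = 3}}\label{sec:three}

In this section $g$ has order $3$.

\begin{lemma}\label{lem:three}
Let $g\in G$ be immovable.
\begin{enumerate}[(a)]
\item If $\gen{g,h}$ is a $3$-group and $\ord h\ge9$, then $g\in\gen h$.
\item If $\gen{g,a}\cong(\Z/3\Z)^2$ normalizes a $3'$-subgroup $V$, then $C_V(a)=1$.
In particular, a $3'$-element $c\ne1$ commuting with $g$ has a centralizer with cyclic Sylow $3$-subgroups.
\item If $g\in O_3(G)=F^*(G)$, then $C_G(g)$ has no subgroup $(\Z/r\Z)^2$ with $r\ne3$ prime.
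\item If $G$ is $3$-solvable, then $g\in O_{3',3}(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\gen{g,h}$ is not cyclic.
The triple $(h,hg,\cdot)$ then avoids $g$ modulo the Frattini subgroup, and it is hyperbolic.

(b) The triple $(a,ag,\cdot)$ avoids $g$.
For $1\ne v\in C_V(a)$ its lift $(av,ag,\cdot)$ is hyperbolic, contrary to Lemma~\ref{lem:coprime}(a).

(c) Let $B$ be such a subgroup and $T:=O_3(G)$.
The groups $C_T(b)$, for $1\ne b\in B$, generate $T$.
They are cyclic by (b) and contain $g$, so $B$ centralizes them.
This contradicts $C_G(T)\le T$.

(d) We first show that in $H=W\rtimes\SL_2(3)$, with $W=\F_3^2$, every element $g\notin W$ of order $3$ is movable.
The complements to $W$ are the centralizers of the nine involutions, and an element of even order lies in exactly one of them.
The two elementary matrices give a triple $(a,b,\cdot)$ of $\SL_2(3)$ of type $(3,3,4)$.
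If $g$ lies in a complement, lift $a$ and $b$ to elements that lie in no complement.
If not, lift $-a$ and $-b$ to elements of two different complements.
Either way we get a triple of $H$ avoiding $g$, of type $(3,3,4)$ or $(6,6,4)$.

Now let $G$ be a minimal counterexample to (d).
Then $O_{3'}(G)=\Phi(G)=1$, and $g$ acts non-trivially on a complemented minimal normal subgroup $W$.
By minimality $G=W\rtimes L$, with $L$ faithful and irreducible on $W$.
The image $g_0\in L$ of $g$ acts non-trivially on $O_{3'}(L)$.
So $L=V\gen{g_0}$, where $V$ is a minimal $g_0$-invariant subgroup of $O_{3'}(L)$ with non-trivial action.
As $g$ is not central in $W\gen g$, this group has exponent $3$ by (a).
Hence $(g_0-1)^2=0$ on $W$.
By Theorem~B of Hall and Higman \cite{HH56}, $V$ is a non-abelian $2$-group.
It is special with $|V/\Phi(V)|=4$, so $V\cong Q_8$.
Thus $G\cong H$, a contradiction.
\end{proof}

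\begin{lemma}\label{lem:simple3}
Let $H=S\rtimes\gen g$, where $S$ is non-abelian simple of order divisible by $3$.
Then $g$ is movable.
\end{lemma}

\begin{proof}
If $g$ induces a non-trivial inner automorphism, apply Lemma~\ref{lem:quasisimple} to $H/C_H(S)$.

Suppose that $g$ centralizes $S$.
By Lemma~\ref{lem:sections}, $S$ has a section $\SL_2(3)$ or $\PSL_2(q)$ with $q\ge4$.
In the first case $S$ has an element of order $6$, and Lemma~\ref{lem:three}(b) applies.
In the second we may assume $q\ne9$, as $\PSL_2(9)\ge\PSL_2(5)$.
Then $\PSL_2(q)$ is a quotient of the modular group \cite{Mac69}, so it has a triple $(x,y,z)$ with $x,y$ of order $3$.
The triple $(gx,g^{-1}y,z)$ of $\gen g\times\PSL_2(q)$ avoids $g$.

Finally, let $g$ induce an outer automorphism, so that $S$ is of Lie type.
As $g$ is not a cube in $H$, Lemma~\ref{lem:three}(a) applies whenever $H$ has an element of order $9$.
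This covers $D_4(q)\ge\A_9$, and ${}^3D_4(q)$, which contains $\SL_2(q^3)$ and $G_2(q)$.
For the other groups, $g$ is a field automorphism or is inner-diagonal \cite[2.5.12, 4.9.1]{GLS98}.

If $g$ is a field automorphism, then $C_S(g)$ has a non-abelian composition factor of order divisible by $3$, and the previous paragraph applies.
The exceptions are $\PSL_2(8)$, $\PSL_2(27)$ and $\PSU_3(8)$, where $H$ has elements of order $9$.

If $g$ is inner-diagonal, then $3\mid q-\varepsilon$ and $S$ is $E_6^\varepsilon(q)$ or $\PSL_n^\varepsilon(q)$ with $3\mid n$.
There are elements of order $9$ in $H$, unless $H=\PGL_3^\varepsilon(q)$ and $9\nmid q-\varepsilon$.
In that case a Sylow $3$-subgroup lies in the Hessian group $\F_3^2\rtimes\SL_2(3)$, with $\F_3^2\le S$.
So Lemma~\ref{lem:three}(d) applies.
\end{proof}

\begin{proposition}\label{prop:three}
If $G$ is non-solvable with non-cyclic Sylow $3$-subgroups, then every element of order $3$ is movable.
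\end{proposition}

\begin{proof}
Let $G$ be a minimal counterexample, with $g$ immovable.
By Lemma~\ref{lem:three}(b), $O_{3'}(G)$ has a fixed-point-free automorphism of order $3$.
So it is nilpotent, and hence trivial by minimality.

Let $L$ be a component and $S:=L/Z(L)$, so that $3$ divides $|S|$.
If $g$ does not normalize $L$, the section $S\wr\gen g$ contradicts Lemma~\ref{lem:three}(a).
Otherwise we contradict Lemma~\ref{lem:quasisimple} or Lemma~\ref{lem:simple3}, according as $g\in L$ or not.
Thus $F^*(G)=T:=O_3(G)$.

If $g\notin T$, then $G/T$ has cyclic Sylow $3$-subgroups by minimality.
It is then $3$-solvable by Proposition~\ref{prop:cyclic}, contrary to Lemma~\ref{lem:three}(d).
So $g\in T$, and $R:=G^\infty$ centralizes $g$ by Lemma~\ref{lem:centralize}.

By Lemma~\ref{lem:three}(c), the perfect group $R$ has quaternion Sylow $2$-subgroups.
By Frobenius' normal complement theorem, $3$ divides $|R/O(R)|$.
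Let $t\in R$ be an involution.
The Brauer--Suzuki theorem shows that $C_R(t)$ covers $R/O(R)$.
On the other hand, $C_R(t)\gen g$ has cyclic Sylow $3$-subgroups and a central element of order $3$, so it has a normal $3$-complement.
This is impossible, since $R/O(R)$ is perfect.
\end{proof}

\section{The case \texorpdfstring{$p=2$}{p = 2}}\label{sec:two}

In this section $g$ is an involution.

\subsection{Three constructions}

\begin{lemma}\label{lem:dihedral}
Let $D=\gen{w,c}$, where $w$ has order $2$ or $4$ and inverts the element $c\ne1$ of odd order.
Let $D$ act on an elementary abelian $2$-group $U\ne1$, with $C_U(c)=1$ and $w^2$ acting trivially.
Then the involution $g\in\gen w$ is movable in $U\rtimes D$.

In particular, an involution $g$ is movable if it inverts an element $c$ of odd order and $\gen{g,c}$ normalizes a $2$-subgroup that $c$ does not centralize.
\end{lemma}

\begin{proof}
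Choose $u\in U$ with $u^w\ne u$, and put $x:=wu$ and $y:=x^c$.
Then $x^2\in w^2U\setminus\{w^2\}$ is an involution not conjugate to $g$.
The element $x^{-1}y\in c^2U$ has the same order as $c$.
The group $\gen{x,y}$ covers $D$, and $D$ is the normalizer of $\gen c$.
By the Frattini argument, $\gen{x,y}$ contains a conjugate of $D$, and hence of $g$.
So $(x^{-1},y,\cdot)$ is an avoiding triple of type $(4,4,\ord c)$.

For the last claim, let $U$ be a $\gen{g,c}$-chief factor of the $2$-subgroup on which $c$ acts non-trivially.
\end{proof}

\begin{lemma}\label{lem:commuting}
Let $c$ have odd order and normalize, but not centralize, a $2$-subgroup $U$.
Let $t\ne g$ be an involution that commutes with $c$ and normalizes $U$.
If $g$ centralizes $U$, $c$ and $t$, then $g$ is movable.
\end{lemma}

\begin{proof}
By Thompson's $A\times B$ lemma we may replace $U$ by $C_U(t)$, and then take $U$ minimal.
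Now $c$ is irreducible and non-trivial on $U/\Phi(U)$, and $\Phi(U)$ is elementary abelian and central in $U\gen c$ \cite[5.3.7]{Gor80}.
So $Z:=\gen{g,t,\Phi(U)}$ is an elementary abelian central subgroup of $H:=U\gen{c,t,g}$.
Passing to a quotient, we may assume $Z=\gen{g,t}$.
Fix $u\in U\setminus\Phi(U)$, and let $n:=\ord c$.

If $\Phi(U)=1$, then $(tc,gu,\cdot)$ is a triple of $H$ of type $(2n,2,2n)$.
The involutions in the three cyclic groups are $t$, $gu$ and $gt$, so $g$ is avoided.

If $\Phi(U)\ne1$, let $\zeta\in Z$ be the $2$-part of $cc^u$.
For $\alpha,\beta\in Z$, the entries of $(c\alpha,c^u\beta,\cdot)$ have $2$-parts $\alpha$, $\beta$ and $\alpha\beta\zeta$.
If $\zeta=g$, take $(\alpha,\beta)=(t,gt)$.
If $\zeta\in\{t,gt\}$, take $(\alpha,\beta)=(\zeta,g\zeta)$.
If $\zeta=1$, take $\alpha=\beta\in\{t,gt\}$ with $\gen{\alpha,\Phi(U)}=Z$.
In each case the entries generate $H$ and avoid $g$.
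Their orders are at least $3$, and the first is at least $6$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $S$ be $\Sym_5$ or a non-abelian simple group other than $\SL_2(2^n)$.
Then $g$ is movable in $\gen g\times S$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:commuting} applies if $S$ has a section $\SL_2(3)$.
It also applies to $\PSU_3(2^n)$, where a non-trivial torus element centralizes the centre of a Sylow $2$-subgroup.
By Lemma~\ref{lem:sections}, it remains to treat $\Sym_5$, $\Sz(2^n)$ and $\PSL_2(q)$ with $q\ge7$ odd.

Suppose that $(x,y,z)$ is a triple of $S$ with $x,y$ of even order, and that no homomorphism $S\to\Z/2\Z$ is non-trivial on both $x$ and $y$.
Then $(gx,gy,z)$ is a triple of $\gen g\times S$ avoiding $g$.
For $\Sym_5$, take the triple of type $(4,2,6)$ from the proof of Proposition~\ref{prop:cyclic}.
For $\Sz(2^n)$ \cite{JS93} and $\PSL_2(9)$ take a triple of type $(2,4,5)$, and for $\PSL_2(7)$ one of type $(2,4,7)$.
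For $q\ge11$, take two elements of even order $(q\pm1)/2$ without a common fixed point in $\mathbb P^1(\overline{\F}_q)$.
They generate $\PSL_2(q)$ by Dickson's list.
\end{proof}

\subsection{Reduction to central involutions}

\begin{proposition}\label{prop:central}
Let $g\in G$ be immovable, and let $O(G)=1$.
\begin{enumerate}[(a)]
\item Every component of $G$ is isomorphic to some $\SL_2(2^n)$ and is centralized by $g$, and $g\in O_2(G)$.
\item If $G$ is non-solvable, or if $g\notin O^2(G)\ne1$, then $g\in Z(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|G|$.
Let $L$ be a component and $S:=L/Z(L)$.
By Lemma~\ref{lem:quasisimple}, $g\notin L$.

By Frobenius' theorem, $S$ has a $2$-subgroup $U$ on which an element $c$ of odd order acts non-trivially.
If $L^g\ne L$, then in the section $S\wr\gen g$ the involution $g$ inverts $c(c^{-1})^g$ and normalizes $UU^g$.
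This contradicts Lemma~\ref{lem:dihedral}.
So we have a section $H=S\rtimes\gen g$.
By Lemma~\ref{lem:quasisimple}, $g$ does not induce a non-trivial inner automorphism of $S$.

\smallskip
\emph{Outer automorphisms.}
Suppose that $g$ induces an outer automorphism.
As $O^2(H)=S$, the inductive hypothesis gives:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $g\in N<H$ and $N$ has no normal $2$-complement,}\\
\text{then $g$ is central in $N/O(N)$.}
\end{gathered}
\end{equation}
We go through the simple groups, using \cite{GLS98}.

Let $S=\A_n$ and $H=\Sym_n$.
If $g$ is a transposition, $N=\Sym_4$ contradicts \eqref{eq:star}.
For $n=6$ we can reduce to this case by an automorphism.
Otherwise $n\ge7$ and $g$ has at least three $2$-cycles.
Then take $N=\A_6\gen g$, with $\A_6$ acting on the support of three of them.

Let $S=\PSL_2(q)$ with $q\ge7$ odd.
If $g$ is a field automorphism, it centralizes $\PGL_2(\sqrt q)$.
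Then Lemma~\ref{lem:product} applies, except for $q=9$, where $H\cong\Sym_6$.
Otherwise $H=\PGL_2(q)$.
Take $x,y\in H$ of order $q\pm1\equiv0\pmod4$ without a common fixed point in $\mathbb P^1(\overline{\F}_q)$.
They generate $H$ by Dickson's list.
Their squares and their product lie in $S$, so $(x,y,\cdot)$ avoids $g$.

Let $S$ be another group of Lie type in odd characteristic; the Ree groups have no outer involutions.
Then $g$ normalizes a central product $J$ of one or two subgroups $\SL_2(q)$.
This follows from the commutation of the fundamental subgroups attached to a Sylow $2$-subgroup \cite[4.10.6]{GLS98}; for $G_2(q)$, use the centralizer of an involution instead.
By \eqref{eq:star}, $g$ centralizes $J\ge\SL_2(3)$, contrary to Lemma~\ref{lem:commuting}.

Let $S$ be of Lie type in characteristic $2$.
The groups $\SL_3(2)$, $\Sp_4(2)'$ and $G_2(2)'$ have been treated, and ${}^2F_4(2)'$ has no outer involution.
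For the others, $g$ normalizes a Sylow $2$-subgroup $U$ and a proper parabolic subgroup $N_0>U$.
Indeed, the Borel subgroup will do unless $S$ is untwisted over $\F_2$, and then the Dynkin diagram has at least three nodes.
As $F^*(N_0)=O_2(N_0)$, \eqref{eq:star} shows that $g$ centralizes $N_0$.
But $C_{\Aut(S)}(U)=Z(U)$ \cite[Section~3.1]{GLS98}.

Let $S$ be one of the twelve sporadic groups with outer automorphisms.
Let $P\ni g$ be a Sylow $2$-subgroup of $H$, and $z\in Z(P)\cap S$ an involution.
By \cite[Table~5.3]{GLS98}, $C_S(z)$ has no normal $2$-complement, and no outer involution centralizes a Sylow $2$-subgroup of $S$.
Yet \eqref{eq:star} for $N=C_H(z)$ gives $g\in Z(P)$.

\smallskip
\emph{Proof of \textup{(a)}.}
Thus $g$ centralizes $S$, and hence $L$.
By Lemma~\ref{lem:product}, $S\cong\SL_2(2^n)$.
Since $L\cong\SL_2(5)$ is excluded by Lemma~\ref{lem:commuting}, we have $L=S$.

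Put $T:=O_2(G)$.
By Lemma~\ref{lem:dihedral} and the Baer--Suzuki theorem, the image of $g$ in $G/C_G(T)$ lies in a normal $2$-subgroup.
So the elements of odd order in $\gen{g^G}$ centralize $F^*(G)=T\times E(G)$.
They are therefore trivial, and $g\in T$.

\smallskip
\emph{Proof of \textup{(b)}.}
By Lemma~\ref{lem:centralize}, $g$ centralizes $R:=G^\infty$ in the first case and $R:=O^2(G)$ in the second.
In both cases $R$ has no normal $2$-complement.
So it contains a $2$-subgroup $U$ on which an element $c\in R$ of odd order acts non-trivially.
If $g\notin Z(G)$, the $2$-group $\gen{g^G}$ contains an involution $t\ne g$ commuting with $g$.
As $t$ centralizes $R$, this contradicts Lemma~\ref{lem:commuting}.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $g\in Z(G)$ be immovable, and let $O(G)=1$.
Then $G$ has at most one component, and $g$ is the only involution that commutes with a non-trivial element of odd order.
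\end{lemma}

\begin{proof}
By Lemma~\ref{lem:commuting}, no involution $t\ne g$ centralizes a subgroup $\SL_2(2^m)$ with $m\ge2$.
So there is at most one component $L\cong\SL_2(2^n)$.

Let $t\ne g$ be an involution commuting with $c\ne1$ of odd order.
By Lemma~\ref{lem:commuting}, $c$ centralizes $O_2(G)$, so $L$ exists and $c$ acts non-trivially on it.
So does $t$.
Suppose that $t$ induces an inner automorphism.
Then $U:=C_L(t)$ is a Sylow $2$-subgroup of $L$, which $c$ normalizes but does not centralize.
This contradicts Lemma~\ref{lem:commuting}.
Otherwise $C_L(t)\cong\SL_2(2^{n/2})$, which forces $n=2$.
Then $\gen g\times L\gen t\cong\gen g\times\Sym_5$ contradicts Lemma~\ref{lem:product}.
\end{proof}

\subsection{Central involutions}

We use two results on fixed-point-free actions.

\begin{theorem}\label{thm:cited}
\begin{enumerate}[(a)]
\item \textup{(Fleischmann, Lempken and Tiep \cite[Theorem~4.1]{FLT97})}
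Let $L\ne1$ be a perfect group with a faithful irreducible $\F_2$-module on which no element $\ne1$ of odd order has a non-zero fixed vector.
Then $L$ is $\SL_2(2^n)$, $\Sz(2^m)$, or a direct product $\Sz(2^m)\times\SL_2(2^n)$.
\item \textup{(Higman \cite[Theorem~8.2]{Hig68})}
Let $R/O_2(R)\cong\SL_2(2^n)$ with $n\ge2$, and let an element of order $3$ act on $O_2(R)$ without fixed points.
Then $O_2(R)$ is elementary abelian and a direct sum of natural modules.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:residual}
If $g\in G$ is immovable, then $g\notin G^\infty$.
\end{proposition}

\begin{proof}
Let $R$ be a perfect group of least order with an immovable involution $g$.
Every non-trivial normal subgroup contains $g$, and no proper perfect subgroup does.
So $O(R)=1$.
By Proposition~\ref{prop:central}, $g$ is central and $F^*(R)=T:=O_2(R)$, and Lemma~\ref{lem:unique} applies to $R$.
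The centre $Z$ of $R$ is a cyclic $2$-group, and $R/Z$ has trivial centre.

\smallskip
\emph{The bottom layer.}
Let $N/Z\le T/Z$ be a minimal normal subgroup of $R/Z$.
It has order at least $8$, so $N$ has several involutions.
Hence every element $\ne1$ of odd order acts non-trivially on $N$.
Let $c$ have prime order $r\ge5$.
If $N$ is non-abelian, then $U:=[N,c]$ is extraspecial with $C_U(c)=U'=\gen g$.
This contradicts Proposition~\ref{prop:key}.

So $N$ is abelian.
Put $M:=\Omega_1(N)$ and $W:=M/\gen g\cong N/Z$.
The $R$-module $M$ does not split over $\gen g$.
Elements $\ne1$ of odd order have no fixed points on $W$, so $L:=R/T$ is faithful on $W$ and appears in Theorem~\ref{thm:cited}(a).
By Lemma~\ref{lem:product}, no proper perfect subgroup of $R$ maps onto a Suzuki group.
So $L$ is $\Sz(2^m)$ or $\SL_2(2^n)$.
Note that $T/C_T(M)$ embeds equivariantly in the dual of $W$.

\smallskip
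\emph{The case $L=\Sz(2^m)$.}
Let $P$ be a Sylow $2$-subgroup of $R$, and let $c\in N_R(P)$ have prime order dividing $2^m-1$.
This order is at least $7$, since $m$ is odd.
The module $M$ does not split over $P$ either, so $g\in[M,P]$.
As $c$ has no fixed points on $P/T$ or on $T/C_T(M)$, we have $P=[P,c]\,C_P(M)$.
Hence $g\in[M,[P,c]]\le[P,c]$, contrary to Proposition~\ref{prop:key}.

\smallskip
\emph{A supplement for $L=\SL_2(2^n)$.}
Let $R_0$ be minimal with $R_0T=R$, and put $F:=R_0\cap T\le\Phi(R_0)$.
Then $R_0$ is perfect, and $R_0/[F,R_0]$ is $L$ or $\SL_2(5)$.
This group has a triple with entries of odd order.
For $n=2$ take the triple of type $(5,5,3)$ from Lemma~\ref{lem:quasisimple}.
For $n\ge3$ take one that avoids the single class of involutions.

Lift the entries to elements $x_i\in R_0$ of odd order.
Hypothesis (i) of Lemma~\ref{lem:lifting} holds by Lemma~\ref{lem:unique}.
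It gives $|C_{W'}(x_i)|\le4$ for each non-central chief factor $W'$ in $F$, so (ii) holds if $|W'|>64$.
The remaining modules are the natural module of $\SL_2(8)$ and the two modules of order $16$ for $\A_5$.
On the first no $x_i$ has fixed points, and on the others the elements of order $5$ have none.
Thus $R_0$ has a triple with entries of odd order.
Consequently $g\notin R_0$, and $R_0\ne R$.

\smallskip
\emph{The case $[M,T]=1$.}
Here $M\cap R_0$ is normal in $R$, hence trivial, and $MR_0/F=M\rtimes L$.
Let $(x,y,z)$ be a triple of $L$ with entries of odd order.
For $m\in M$, the element $xy^m=xy[y,m]$ has odd order whenever $[y,m]$ lies in the hyperplane $[M,xy]$.
This holds for at least $|W|/2$ classes $m\in W$.
For each of them $g\notin\gen{x,y^m}$, since $g$ is immovable.
So $\gen{x,y^m}$ meets $M$ trivially and gives a complement in $W\rtimes L$ containing $x$.
Different classes give different complements.

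Every conjugacy class of complements has exactly one member containing a given element $\ne1$ of odd order.
Hence $|H^1(L,W)|\ge|W|/2$.
But $L$ is generated by an element of odd order and an involution $t$, so $|H^1(L,W)|\le|C_W(t)|$.
As $t$ inverts a fixed-point-free element, $|C_W(t)|\le|W|^{1/2}$.
This contradicts $|W|\ge16$.

\smallskip
\emph{The case $[M,T]=\gen g$.}
Let $c\in R_0$ have prime order at least $5$.
As above, $T=[T,c]\,C_T(M)$, so $g\in U:=[T,c]$.
Moreover $C_U(c)\le Q:=C_{\Phi(T)}(c)$.

By the Frattini argument, some $2$-element $s\in R_0$ inverts $c$.
It is an involution, because $s^2$ centralizes $c$ and $g\notin R_0$.
The group $R_1:=R_0[\Phi(T),R_0]$ is perfect, and it is proper since $\Phi(T)\le\Phi(R)$.
So $g\notin R_1$ and $[Q,s]\le Q\cap R_1=1$.
If $Q$ had an element $a$ of order $4$, then $w:=as$ would invert $c$ and satisfy $w^2=g$.
Lemma~\ref{lem:dihedral} for the module $[M,c]$ excludes this.
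Hence $C_U(c)=\gen g$, and Proposition~\ref{prop:key} gives the final contradiction.
\end{proof}

\begin{proposition}\label{prop:two}
A non-solvable group $G$ with an immovable involution $g$ satisfies condition \textup{(b)} or \textup{(c)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Put $\bar G:=G/O(G)$ and $T:=O_2(\bar G)$.
By Proposition~\ref{prop:central}, $g\in Z(\bar G)$, so Lemma~\ref{lem:unique} applies to $\bar G$.

\smallskip
\emph{The case $E(\bar G)\ne1$.}
Here $E(\bar G)=L\cong\SL_2(2^n)$, and $C_{\bar G}(L)$ is a $2$-group.
Let $Q$ be the preimage in $\bar G$ of the group of field automorphisms, so that $\bar G=L\rtimes Q$.
The group $Q$ centralizes $\SL_2(2)$, which has elements of orders $2$ and $3$.
So $Q$ is a $2$-group whose only involution is $g$.

Suppose that $w\in Q$ has order $4$ and acts non-trivially.
Then $w$ inverts a diagonal matrix $c$ of order $2^{n/2}+1$.
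It also normalizes the unitriangular group, on which $c$ has no fixed points.
This contradicts Lemma~\ref{lem:dihedral}.
Hence (c) holds.

\smallskip
\emph{The case $F^*(\bar G)=T$.}
Put $R:=\bar G^\infty$ and $V:=R\cap T\ge[T,R]\ne1$.
By Proposition~\ref{prop:residual}, $g\notin R$.
So no element $\ne1$ of odd order in $R$ centralizes an involution of $R$.
By Theorem~\ref{thm:cited} and Lemma~\ref{lem:product}, $R/V\cong\SL_2(q)$ with $q=2^n$, and $V$ is a sum of natural modules.

Suppose that $q\ge8$.
Passing to a quotient of $\gen g\times R$, we may assume that $V$ is irreducible.
Let $P$ be a Sylow $2$-subgroup of $R$ and $Z:=C_V(P)$, and identify $Z$ and $V/Z$ with $\F_q$.
An element of $P\setminus V$ has centralizer $Z$ in $V$, so its square lies in $Z$.
Choose $x_0,y_0\in P$ with $x_0,y_0,x_0y_0\notin V$, and put $x=x_0v$ and $y=y_0w$ with $v,w\in V$.
In additive notation,
\[
x^2=x_0^2+\alpha\bar v,\qquad y^2=y_0^2+\beta\bar w,\qquad (xy)^2=(x_0y_0)^2+(\alpha+\beta)(\bar v+\bar w),
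\]
where $\bar v,\bar w\in V/Z$ and $\alpha,\beta\in\F_q^\times$ are distinct.
Each of the equations
\[
x^2=0,\quad y^2=0,\quad (xy)^2=0,\quad x^2=y^2,\quad x^2+y^2+(xy)^2=0
\]
defines a line in $\F_q^2$.
Since $q>5$, some point lies on none of them.
The resulting triple $(x,y,\cdot)$ has type $(4,4,4)$ and avoids the central involution $\zeta:=x^2y^2$ of $\gen{x,y}$.
The section $(\gen g\times\gen{x,y})/\gen{g\zeta}$ shows that $g$ is movable.
Therefore $R/V\cong\A_5$.

Next we show that $O:=O(G)$ is trivial.
Choose $h\in R$ of order $4$, and lift $\gen g\times\gen h$ isomorphically to $G$.
The triple $(h,gh^2,gh)$ avoids $g$, so by Lemma~\ref{lem:coprime}(a) all its lifts have type $(4,2,4)$.
Thus $gh^2$ inverts $O$, and neither $h$ nor $gh$ has fixed points on $O$.
Both then invert $C_O(h^2)$, which is therefore both centralized and inverted by $gh^2$.
So $C_O(h^2)=1$, and $v:=h^2\in V$ inverts the abelian group $O$.
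For $c\in R$ of order $3$ we have $vv^cv^{c^2}=1$, which gives $O=1$.

An element of odd order centralizing $R/V$ centralizes an involution of $R$.
So $C_G(R/V)=T$, and $G/T$ is $\A_5$ or $\Sym_5$.
In the first case (b) holds.
In the second, apply the case $E\ne1$ to $G/V$.
It shows that $T/V$ has an element of order $4$ with square $g$.
Let $s\in R$ be an involution inverting $c$.
As $[T,R]\le V$ and $C_V(c)=1$, the group $C_T(c)$ is isomorphic to $T/V$ and is centralized by $s$.
Take $a\in C_T(c)$ with $a^2=g$.
Then $w:=as$ and $c$, acting on $V$, contradict Lemma~\ref{lem:dihedral}.
\end{proof}

\section{From primary components to the main theorems}\label{sec:proofs}

By Proposition~\ref{prop:local}, we must decide when $G$ has an immovable element.
Each condition listed in the two theorems produces one, by Propositions~\ref{prop:cyclic}(a) and~\ref{prop:obstructions}.
Conversely, let $g$ be immovable of prime order $p$.

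\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p=2$, Proposition~\ref{prop:two} gives (b) or (c).
If $p$ is odd, the Sylow $p$-subgroups are cyclic by Lemma~\ref{lem:noncyclic} and Proposition~\ref{prop:three}.
Then Proposition~\ref{prop:cyclic} gives (a) or (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $P\ni g$ be a Sylow $p$-subgroup.
If $P$ is cyclic, Proposition~\ref{prop:cyclic} gives (a) or (b).
Otherwise $p=3$.
Put $V:=O_{3'}(G)$.
By Lemmas~\ref{lem:three}(d) and~\ref{lem:centralize}, $g$ lies in $O_3(G/V)$ and commutes with all $3'$-elements of $G/V$.

Suppose that $V\ne1$, and let $g\in A\le P$ with $A\cong(\Z/3\Z)^2$.
By Lemma~\ref{lem:three}(b), the elements of $A\setminus\gen g$ have no fixed points on $V$.
So $g$ centralizes $V$.
The normal subgroup $C_P(V)$ is cyclic by the same lemma, so $g\in Z(P)$.
If $P$ has exponent greater than $3$, then $g\in Z(P)$ by Lemma~\ref{lem:three}(a).
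In either case $g$ is central modulo $V$ and centralizes $V$, so $g\in Z(G)$.

\smallskip
\emph{The case $g\notin Z(G)$.}
Now $V=1$ and $P$ has exponent $3$, so $P\trianglelefteq G$ by \cite{HH56}.
If $G=P$, any central element of order $3$ satisfies (c).
Otherwise let $r\ge5$ be the least prime divisor of $|G/P|$.
The Sylow $r$-subgroups are cyclic by Lemma~\ref{lem:three}(c).
By Burnside's transfer theorem $G/P$ has a normal $r$-complement, so (a) holds.

\smallskip
\emph{The case $g\in Z(G)$.}
By Lemma~\ref{lem:three}(a) and (b), $g$ is a power of every element of order $3k>3$.
It remains to show that $g\notin O^3(G)$.
Suppose otherwise, and pass to a quotient in which every non-trivial normal subgroup contains $g$.
Then $F^*(G)=T:=O_3(G)\ne G$.
By Lemma~\ref{lem:three}(c), a minimal normal subgroup of $G/T$ is generated by the image of an element $c$ of prime order $r\ge5$.
The subgroup $U:=[T,c]\ne1$ is normal in $G$, so $g\in U$.
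As $C_U(c)$ is cyclic, Proposition~\ref{prop:key} shows that $g$ is movable.
This contradiction proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
Conditions (b) and (c) of Theorem~\ref{thm:main} fail, and so does (a) for the primes dividing $|S|$.
Suppose that $p$ divides $|G|$ but not $|S|$.
Then $p$ is odd and $S$ is of Lie type.
Its outer automorphism group has a normal $p$-complement and a cyclic Sylow $p$-subgroup of field automorphisms \cite[2.5.12]{GLS98}.
So (a) holds.
\end{proof}

\section{Boundary cases and further examples}\label{sec:boundary}

The group $\Z/2\Z\times\SL_2(8)$ is not a higher Beauville group, although $\SL_2(8)$ and $(\Z/2\Z)^2\times\SL_2(8)$ are.
Likewise $\Aut(\SL_2(8))$ is one and $\Aut(\Sz(8))$ is not.
For orders prime to $6$, Theorem~\ref{thm:odd} reduces to a single condition: $G\ne1$ is a higher Beauville group unless some non-trivial Sylow subgroup is cyclic and has a normal complement.

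Solvable groups of even order have further obstructions.
For example, every triple of $(\Z/4\Z)^2$ meets all three involutions, and its proper sections have no hyperbolic triple.
Proposition~\ref{prop:local} decides each individual solvable group, and Section~\ref{sec:obstructions} restricts the immovable elements of order at least $5$.
We do not have an explicit list in this case.
Nor do we determine the least dimension of a Beauville manifold with a given group; the construction in Proposition~\ref{prop:local} makes no attempt to keep it small.

\end{document}
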